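\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\X}{\mathbb{X}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ep}{\varepsilon}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}

\begin{document}

\title[The discrepancy in the divisor and circle problems]{A logarithmic rate of convergence for the distribution of the error terms in the divisor and circle problems}
\author{Claude}
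\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta(t)$ be the error term in the Dirichlet divisor problem. We prove that the distribution function of $t^{-1/4}\Delta(t)$ on $[T,2T]$ differs from Heath-Brown's limiting distribution function by at most $(\log T)^{-1/3+o(1)}$. The best previous bound, due to Lamzouri, was $(\log\log T)^{-3/4+o(1)}$. The proof is unconditional and needs no new lower bound for sums of square roots. The same result holds for the Gauss circle problem and for the second moment of the Riemann zeta function.
\end{abstract}

\maketitle

\section{Introduction}

Write $d(n)$ for the number of divisors of $n$ and $\gamma$ for Euler's constant, and put
$$\Delta(x):=\sum_{n\le x}d(n)-x(\log x+2\gamma-1),\qquad F(t):=t^{-1/4}\Delta(t).$$
Vorono\"i's formula expands $F(t)$ as a trigonometric series in $\sqrt t$ with frequencies proportional to $\sqrt n$. The statistical behaviour of $F$ therefore depends on the near relations among square roots of integers.

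\subsection{The limiting distribution of $\Delta(t)$}
Throughout, $m$ denotes a square-free positive integer. By Besicovitch's theorem \cite{Be}, the numbers $\sqrt m$ are linearly independent over $\mathbb Q$. This suggests the model
$$F_{\X}:=\frac1{\pi\sqrt2}\sum_m\sum_{r\ge1}\frac{d(mr^2)}{(mr^2)^{3/4}}\cos\Big(2\pi r\X_m-\frac\pi4\Big),$$
where the $\X_m$ are independent and uniform on $\mathbb T=\mathbb R/\mathbb Z$. Let $\pr_T$ and $\ex_T$ refer to a uniformly chosen $t\in[T,2T]$, and let
$$D_F(T):=\sup_{x\in\mathbb R}\big|\pr_T(F(t)\le x)-\pr(F_{\X}\le x)\big|.$$
Heath-Brown \cite{HB} proved that $D_F(T)\to0$ and that $F_{\X}$ has a smooth bounded density. Lau \cite{Lau} obtained $D_F(T)\le(\log\log T)^{-1/8+o(1)}$. Adapting the method of Lamzouri, Lester and Radziwi\l\l\ \cite{LLR}, Lamzouri \cite[Theorem 1.2]{La} improved this to
$$D_F(T)\ll\frac{(\log\log\log T)^{9/4}}{(\log\log T)^{3/4}}.$$

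The double logarithm comes from the known lower bounds for a non-zero signed sum of $k$ square roots, whose exponent is exponential in $k$. See \cite[Lemma 3.5]{HR}, and \cite{AFIT} for a recent refinement. These bounds give access to only $O(\log\log T)$ moments, and for this reason $(\log\log T)^{-3/4+o(1)}$ was proposed in \cite[Remark 1.4]{La} as the limit of current methods. We obtain a power of $\log T$.

\begin{thm}\label{Thm:Disc}
For every fixed $\eta>0$ we have
$$D_F(T)\ll_\eta(\log T)^{-1/3+\eta}.$$
\end{thm}

\subsection{The characteristic function of $F(t)$}
Theorem \ref{Thm:Disc} follows from the next result. The corresponding range in \cite{La} is $|\alpha|\le(\log\log T)^{3/4+o(1)}$.

\begin{thm}\label{Thm:Char}
Let $A,\eta>0$ be fixed. Uniformly for real $\alpha$ with $|\alpha|\le(\log T)^{1/3-\eta}$ we have
$$\ex_T\big(e^{i\alpha F(t)}\big)=\ex\big(e^{i\alpha F_{\X}}\big)+O_{A,\eta}\big((\log T)^{-A}\big).$$
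\end{thm}

Beyond the range of the method of moments the right hand side is tiny, so the task is to find cancellation on the left. We do this without excluding long near relations. In Section \ref{Sec:AP} we treat parts of the Vorono\"i series that have very good almost periods. Such a part also has many well separated coarser almost periods. Averaging over them moves us a short distance, on which $\log\log T$ moments suffice, and we repeat this step. This alone would give the exponent $1/4$. In Sections \ref{Sec:Rel} and \ref{Sec:Fourier} we construct a Bohr set on which every relevant frequency is either nearly trivial or, apart from a small exceptional set, belongs to one of a family of nearly independent classes. This gives $1/3$.

\begin{rem}
We do not reach the exponent $3/4$ obtained in \cite{LLR} for $\log\zeta(3/4+it)$, nor a saving of a power of $T$, and we do not expect $1/3$ to be optimal. The terms of $\alpha F$ that matter have $n\le\alpha^{4+o(1)}$, and their coefficients sum to about $\alpha^2$. Lemma \ref{Lem:Round} then needs a Bohr set with about $\alpha^3$ frequencies, while Dirichlet's theorem allows about $\log T$.
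\end{rem}

\subsection{Analogous results for the circle problem and for $\zeta(1/2+it)$}
Let $r_2(n)$ count the representations of $n$ as a sum of two squares, and put
\begin{align*}
P(t)&:=\sum_{n\le t}r_2(n)-\pi t,\\
E(t)&:=\int_0^t|\zeta(\tfrac12+ix)|^2dx-t\log\frac t{2\pi}-(2\gamma-1)t.
\end{align*}
Heath-Brown's models $P_{\X}$ and $E_{\X}$ for these are recalled in Section \ref{Sec:Other}. The previous bound for both discrepancies was again $(\log\log T)^{-3/4+o(1)}$ \cite[Theorems 1.5 and 1.8]{La}.

\begin{thm}\label{Thm:Other}
Theorems \ref{Thm:Disc} and \ref{Thm:Char} remain true if $(F(t),F_{\X})$ is replaced by $(t^{-1/4}P(t),P_{\X})$ or by $(t^{-1/4}E(t),E_{\X})$.
\end{thm}

\subsection{Final remarks}
Several ideas come from elsewhere. The passage from moments to the discrepancy follows \cite{LLR,La}. Lemma \ref{Lem:Taylor} is a variant of the principle that limited independence suffices for products of small total variance \cite{GY,GKM}. The discrete Brunn--Minkowski inequality in Lemma \ref{Lem:Entropy} is that of Green and Tao \cite{GT}. The Gaussian reweighting in Lemma \ref{Lem:Centre} is in the spirit of Eldan's stochastic localization \cite{El}. Lemma \ref{Lem:Bohr} is Bourgain's regularization \cite{Bo}, and iterations over Bohr sets like ours appear in \cite{GK}. Random sampling of frequencies with many relations was used by Bateman and Katz \cite{BK} and by Bloom \cite{Bl}. We carry it out with the spread lemma of \cite{ALWZ,FKNP}.

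\section{Comparing truncations of $F(t)$ with the random model}

Fix $0<\eta<1/10$ and put $\ep=\eta/100$ and $L=\log T$, with $T$ large. Let $k$ be the largest even integer not exceeding $(\log L)/20$, and let $N$ be an integer with $L^2\le N\le L^{O(1)}$. Implied constants may depend on fixed parameters, but not on $\alpha$ or $\xi$. A quantity is \emph{negligible} if it is $O(L^{-A})$ for every fixed $A$. We write $e(x)=e^{2\pi ix}$, and $\|x\|$ for the distance from $x$ to $\mathbb Z$.

We use the variable $u=2\sqrt t$, whose density is linear on an interval of length $\asymp\sqrt T$. Hence, for $\xi\neq0$ and bounded $\phi$,
\begin{equation}\label{Eq:Shift}
\ex_Te(\xi u)\ll\frac1{|\xi|\sqrt T},\qquad \ex_T\phi(u+h)-\ex_T\phi(u)\ll\frac{|h|\,\|\phi\|_\infty}{\sqrt T}.
\end{equation}
Put $a_n=e^{-i\pi/4}d(n)n^{-3/4}/(\pi\sqrt2)$. We shall use only that
\begin{equation}\label{Eq:Coeff}
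\begin{gathered}
a_n\ll d(n)n^{-3/4};\qquad |a_m|\gg m^{-3/4}\ \text{ if }a_{mr^2}\ne0\text{ for some }r;\\
a_m\ne0\ \text{ if all prime factors of $m$ are }1\bmod4.
\end{gathered}
\end{equation}
Given $0\le\alpha\le L^{1/3-\eta}$ and a finite set $\C$, let
$$b_n=\alpha a_n,\qquad X_{\C}(u)=\re\sum_{n\in\C}b_ne(u\sqrt n).$$
We also put $\J=\{mr^2:m,r\le N\}$ and $\I=\{n\le L^{4/3}:a_n\ne0\}$. Note that $\sum_{n\in\I}|b_n|\le L^{2/3}$. We first record Heath-Brown's approximation, in a weak form.

\begin{lem}[{\cite[Section 5]{HB}; see \cite[Lemma 4.3]{La}}]\label{Lem:HB}
We have $$\ex_T|\alpha F(t)-X_{\J}(u)|\ll\alpha N^{-1/16}.$$ Moreover $\ex_T|F(t)|\ll1$.
\end{lem}

It will be convenient to take an independent copy $u'$ of $u$, and to put $\theta_m=(u\sqrt m,u'\sqrt m)\in\mathbb T^2$ for $m\le N$. The symbol $\ex_T$ averages over both variables, while $\ex$ treats the $\theta_m$ as independent and uniform. A function on $\mathbb T^2$ is \emph{tame} if its supremum and its Lipschitz constant are $L^{O(1)}$.

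\begin{lem}\label{Lem:Indep}
Let $\mathcal S$ be a set of $m\le N$ whose square roots generate a field of degree at most $2^{4k}$. If the $\phi_m$ are tame and $|\phi_m|\le1$, then
$$\ex_T\prod_{m\in\mathcal S}\phi_m(\theta_m)=\ex\prod_{m\in\mathcal S}\phi_m(\theta_m)+O\big(\exp(-L^{1/4})\big).$$
\end{lem}

\begin{proof}
We have $|\mathcal S|\le2^{4k}\le L^{1/6}$. Replace each $\phi_m$ by its Fej\'er mean of order $Y=\lfloor\exp(2L^{1/4})\rfloor$, at an acceptable cost. The product then has $\exp(O(L^{1/2}))$ terms, with coefficients bounded by $1$. Each non-constant term has, in $u$ or in $u'$, a frequency $\sum v_m\sqrt m$ which is a non-zero algebraic integer with conjugates at most $YN^2$ in size. Taking the norm shows that this frequency is at least $\exp(-O(L^{1/2}))$ in size. Now apply \eqref{Eq:Shift}.
\end{proof}

In particular, $\ex_T$ and $\ex$ differ by $O(e^{-k^3})$ on any linear combination of products of at most $4k$ tame functions, each of a single $\theta_m$, provided the coefficients have absolute sum $\exp(O(k^2))$.

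Let $W$ be a sum of independent centred real random variables bounded by $b$, with total variance at most $\sigma^2$. The usual bound for $\ex\cosh(sW)$ gives
\begin{equation}\label{Eq:Moment}
\ex W^k\le(k/s)^k\exp\big(s^2e^{bs}\sigma^2\big)\qquad(s>0).
\end{equation}
We regard a tuple $f=(f_m)_{m\le N}$ as an element of the Hilbert space $\bigoplus_mL^2(\mathbb T^2)$, with norm $\|\cdot\|_2$, and we put
$$\E(f)=\sum_m\big(1-\|f_m\|_2^2\big).$$

\begin{lem}\label{Lem:Large}
For every $A$ there is $B\geq1$ such that $\ex_T\prod_m|f_m(\theta_m)|\le e^{-Ak}$ whenever the $f_m$ are tame, $|f_m|\le1$ and $\E(f)\ge Bk$.
\end{lem}

\begin{proof}
Let $\E=\E(f)$ and $W=\sum_m(|f_m(\theta_m)|^2-\|f_m\|_2^2)$. In the model $W$ has variance at most $\E$. By Lemma \ref{Lem:Indep} and \eqref{Eq:Moment} with $s=\sqrt{k/\E}$, we have $\ex_TW^k\le(Ck\E)^{k/2}$ with $C$ absolute. Since $\prod|f_m|\le\min(1,e^{(W-\E)/2})$, Markov's inequality gives the bound $e^{-Bk/4}+(4C/B)^{k/2}$.
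\end{proof}

\begin{lem}\label{Lem:Taylor}
For every $A$ there is $\ep_1>0$ with the following property. Let $w_m,v_m$ be tame and bounded by $3$, and suppose that
$$\sum_m(\|w_m\|_\infty^2-1)\le k,\qquad\|v\|_2^2\le\ep_1k,\qquad|\langle v,w\rangle|\le\ep_1k.$$
Then the coefficient $\Pi$ of $z^k$ in $\prod_m(w_m+zv_m)(\theta_m)$ satisfies $\ex_T|\Pi|\le e^{-Ak}$.
\end{lem}

\begin{proof}
Let $W_1=\sum\overline{w_m}v_m$ and $W_2=\sum|v_m|^2$, evaluated at the $\theta_m$. As $|x|\le\exp((|x|^2-1)/2)$, the product is at most $\exp(k/2+|zW_1|+|z|^2W_2/2)$ in modulus. Cauchy's inequality, with $1/|z|=|W_1|/k+\sqrt{W_2/k}$, gives
$$|\Pi|\le(2e^2)^k\big((|W_1|/k)^k+(W_2/k)^{k/2}\big).$$
Lemma \ref{Lem:Indep} applies to the right hand side, since $k$ is even. In the model, \eqref{Eq:Moment} shows that $\re W_1$, $\operatorname{Im}W_1$ and $W_2$ have $L^k$-norm at most $\ep_1k+(k/s)\exp(9\ep_1s^2e^{18s})$. We take $s$ large and then $\ep_1$ small.
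\end{proof}

For $n=mr^2$ and $\C\subset\J$ define
$$\varpi_n=L^{\ep}\alpha m^{-3/4}r^{-1},\qquad V(\C)=\sum_{n\in\C}\varpi_n^2.$$

\begin{lem}\label{Lem:Chaos}
Let $\alpha\ge1$, and let $\C_1,\C_2,\dots$ be disjoint subsets of $\J$. Let $Z_j(u)$ be the sum of $b_ne(u\sqrt n)$ over $n\in\C_j$, with any prescribed terms replaced by their conjugates. Outside a set of negligible probability, we have $|Z_j|^2\le V(\C_j)$ for all $j$, and
$$\Big|\sum_j|Z_j|^2-\sum_j\sum_{n\in\C_j}|b_n|^2\Big|^2\le\sum_jV(\C_j)^2.$$
\end{lem}

\begin{proof}
Fix an even $p$. In the model we use Burkholder's inequality $\|\sum d_l\|_p^2\ll_p\sum\|d_l\|_p^2$ for martingale differences. With Cauchy--Schwarz in $r$, it gives
$$\|Z_j\|_p^2\ll\log N\sum_{mr^2\in\C_j}r|b_{mr^2}|^2\ll L^{-\ep}V(\C_j).$$
The difference $W$ in the second claim has the form $\sum W_m+\sum_{m<m'}W_{mm'}$, where each term has mean zero in each of its variables. Two applications of Burkholder's inequality, with Cauchy--Schwarz in $(r,r')$, give
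$$\|W\|_p^2\ll\sum\|W_m\|_\infty^2+\sum\|W_{mm'}\|_\infty^2\ll L^{-\ep}\sum_jV(\C_j)^2.$$
Lemma \ref{Lem:Indep} transfers these moments to $\ex_T$. We conclude by Markov's inequality, as $p$ is arbitrary.
\end{proof}

\section{Truncations with good almost periods}\label{Sec:AP}

In Sections \ref{Sec:AP} to \ref{Sec:Fourier} we fix $\ep_0>0$ and assume that
\begin{equation}\label{Eq:Range}
\ep_0(k\log k)^{3/4}\le\alpha\le L^{1/3-\eta}.
\end{equation}
Let $H=T^{1/4}$. For a finite set $\Theta\subset[0,L]$ and $0<\delta<1$, define the Bohr set
$$\B=\B(\Theta,\delta)=\{h\in\mathbb R:|h|\le\delta H,\ \|h\vartheta\|\le\delta\text{ for all }\vartheta\in\Theta\}.$$
Put $|\xi|_{\B}=\sup_{h\in\B}\|h\xi\|$. This is subadditive in $\xi$.

\begin{pro}\label{Pro:AP}
Let $\D\subset\I$ contain every $m\in\I$ with $m\le\alpha^{4/3}L^{1/3}$. Suppose that $|\sqrt n|_{\B}\le L^{-5}$ for all $n\in\D$, where $\B=\B(\Theta,\delta)$ and
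$$(|\Theta|+1)\log(L/\delta)\le L^{1-\eta/20}.$$
Then $\ex_T\big(e(\xi u)e^{iX_{\D}(u)}\big)$ is negligible, uniformly for $\xi\in\mathbb R$.
\end{pro}

Let $g_m(x)=\re\sum_{r:\,mr^2\in\D}b_{mr^2}e(rx)$ and $f^*_m(x,x')=\exp(ig_m(x)-ig_m(x'))$. By a \emph{translate} of a function on $\mathbb T^2$ we mean a translate by some $(\beta,\beta)$. Let $\K$ be the set of tuples $f$ in which each $f_m$ is a convex combination of translates of $f^*_m$. These $f_m$ are tame and bounded by $1$. The inner product of two translates of $f_m^*$ is a squared modulus, so
\begin{equation}\label{Eq:Pos}
0\le\langle f_m,f'_m\rangle\le1\qquad(f,f'\in\K).
\end{equation}
Let $f^h$ be obtained by translating each $f_m$ by $\beta=h\sqrt m$. For any tuple put
$$\Psi(f)=\ex_T\Big(e(\xi(u-u'))\prod_mf_m(\theta_m)\Big).$$
We must show that $\Psi(f^*)=|\ex_T(e(\xi u)e^{iX_{\D}})|^2$ is negligible. By \eqref{Eq:Shift},
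\begin{equation}\label{Eq:Inv}
\Psi(f^h)=\Psi(f)+O(T^{-1/4})\qquad(f\in\K,\ |h|\le3H).
\end{equation}

\subsection{Many separated almost periods}
We first choose a set $\M$ of square-free integers. Put $x_0=k\log k/\sqrt{\log\log k}$, so that $x_0\le\alpha^{4/3}$ and $\pi(2x_0)=o(k)$. Let $C$ be a large constant, and take a prime $p_0\equiv1\bmod4$ between $C\alpha^{4/3}/x_0$ and twice this number. Let $\M$ consist of the products $p_0p_1p_2$ of three distinct primes $\equiv1\bmod4$ with $x_0<p_1p_2\le2x_0$. By the prime number theorem modulo $4$,
$$D:=|\M|\asymp k\sqrt{\log\log k},\qquad\text{and so}\quad k=o(D).$$
The least common multiple $q$ of $\M$ satisfies $d(q)=L^{o(1)}$ and $\log q\ll k^2$. We have $\M\subset\D$. If $C$ is large enough, \eqref{Eq:Coeff} gives
\begin{equation}\label{Eq:Head}
|b_m|\gg1,\qquad\sum_{r\ge1}|b_{mr^2}|\le\tfrac12\qquad(m\in\M).
\end{equation}
We also note that if $Y$ is real on $\mathbb T$, has mean zero and satisfies $|Y|\le1$, then
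\begin{equation}\label{Eq:Var}
2-2\Big|\int e^{iY}\Big|^2=\iint|e^{iY(x)}-e^{iY(x')}|^2\gg\int Y^2\ge|\widehat Y(1)|^2.
\end{equation}

\begin{lem}\label{Lem:Entropy}
Fix $B$. Let $f\in\K$ with $\E(f)\le Bk$, and let $1\le\rho\le\sqrt k$. There is a set $\mathcal X$ of at least $e^{D/4}$ integers in $[-3H,3H]$ such that $\|f^h-f\|_2\le3\rho$ and $\|f^h-f^{h'}\|_2>\rho/2$ for all distinct $h,h'\in\mathcal X$.
\end{lem}

\begin{proof}
The function $\sigma(h)=\|f^h-f\|_2$ is even and subadditive. Let $\mathcal A_0$ be the set of integers with $|h|\le H$ and $\sigma(h)\le\rho$.

Let $m\in\M$ and $\|\beta\|\ge1/10$. By \eqref{Eq:Head} and \eqref{Eq:Var} with $Y=g_m(\cdot+\beta)-g_m$, translation by $\beta$ moves $f_m^*$ by at least a constant $c_1>0$ in $L^2$. Now $f_m$ is an average of translates of $f_m^*$, whose mean square distance from $f_m$ is $1-\|f_m\|_2^2$. So for all but $O(k)$ values of $m$ some translate lies within $c_1/4$ of $f_m$, and then translation by $\beta$ moves $f_m$ by at least $c_1/2$. It follows that each $h\in\mathcal A_0$ has $\|h\sqrt m\|\ge1/10$ for only $O(k)$ values $m\in\M$. Since $k=o(D)$, there are $\M'\subset\M$ and $\mathcal A\subset\mathcal A_0$ with
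$$D':=|\M'|\ge D/2,\qquad|\mathcal A|\ge e^{-o(D)}|\mathcal A_0|,$$
such that $\|h\sqrt m\|<1/10$ for $h\in\mathcal A$ and $m\in\M'$. Let $\mathbf n(h)\in\mathbb Z^{D'}$ be the vector of nearest integers to $h\sqrt m$, $m\in\M'$. The map $\mathbf n$ is injective on $\mathbb Z$.

Put $Q_0=\lceil L^3/\delta\rceil$. By Dirichlet's theorem there is a positive integer $h_0\le Q_0^{(|\Theta|+1)d(q)}=T^{o(1)}$ with $\|h_0\vartheta\sqrt j\|\le1/Q_0$ for all $j\mid q$ and $\vartheta\in\Theta\cup\{1\}$. Let $h_j$ be the nearest integer to $h_0\sqrt j$. Then $h_j\in\B$ and $|h_j|\le H/D$. The hypothesis on $\D$ gives $\|h_j\sqrt m\|\le L^{-5}$ for $m\in\M$. It also gives $\sigma(h_j)\le1/L$, first for $f^*$ and then for $f$ by convexity.

The $\sqrt j$ with $j\mid q$ form a basis of a field $K$. Define a $\mathbb Q$-linear map $\ell:K\to\mathbb Q$ by $\ell(\sqrt j)=h_j$. For $m\in\M$ we have $\sqrt{jm}=(j,m)\sqrt{j'}$ with $j'\mid q$. Thus the integer $\ell(\sqrt{jm})$ is within $2L/Q_0$ of $h_j\sqrt m$, and so $\mathbf n(h_j)=(\ell(\sqrt j\sqrt m))_{m\in\M'}$. The form $\ell(xy)$ is non-degenerate, because $K$ is a field and $\ell\ne0$. Hence some $D'$ of the vectors $\mathbf n(h_j)$ are linearly independent. Let $\mathcal Q$ be the set of subset sums of these $h_j$.

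For finite non-empty $S,S'\subset\mathbb Z^{D'}$, the Brunn--Minkowski inequality for $S+[0,1]^{D'}$ and $S'+[0,1]^{D'}$ gives
$$|S+S'+\{0,1\}^{D'}|\ge2^{D'}\min(|S|,|S'|).$$
Split $\mathbf n(\mathcal A)$ along the cosets of the lattice spanned by our $D'$ vectors, and apply this to each piece together with the largest piece. As $\mathbf n$ is additive on the sums involved, we get $|\mathcal A+\mathcal A+\mathcal Q|\ge2^{D'}|\mathcal A|$.

Every $h\in\mathcal A+\mathcal A+\mathcal Q$ has $|h|\le3H$ and $\sigma(h)\le3\rho$. Let $\mathcal X$ be a maximal subset with $\sigma(h-h')>\rho/2$ for $h\ne h'$. The integers $h$ in an interval of length $H$ with $\sigma(h-x)\le\rho/2$, for a given $x$, have their differences in $\mathcal A_0$. So there are at most $|\mathcal A_0|$ of them. Therefore $6|\mathcal X||\mathcal A_0|\ge2^{D'}|\mathcal A|$, which proves the lemma.
\end{proof}

\subsection{A line on which $\Psi$ has low degree}

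\begin{lem}\label{Lem:Centre}
Fix $B$ and $R\ge2$. Let $f\in\K$ with $\E(f)\le Bk$, and let $1\le\rho\le\sqrt k/10$. There are $c\in\K$ and $|h|\le3H$ such that, with
$$y=f^h-c,\qquad\nu_m=\langle y_m,c_m\rangle,\qquad v_m=y_m-\nu_mc_m,$$
the following hold.
\begin{itemize}
\item[(i)] $\|y\|_2\le6\rho$ and $\sum_m\nu_m\le1$.
\item[(ii)] $\|c_m\|_2\le\|f_m\|_2$ for all $m$, and $\rho^2/16\le\E(c)-\E(f)\le36\rho^2$.
\item[(iii)] If $w_m(z)=(1+\nu_m)c_m+zv_m$ and $\Psi(w(z))=\sum_jp_jz^j$, then $|p_j|\le e^{2k}R^{-j}$ for $0\le j<k$.
\end{itemize}
\end{lem}

By \eqref{Eq:Pos}, $\nu_m$ is real and $|\nu_m|\le1$. Also $|\nu_m|\le\|y_m\|_2$, $\|v_m\|_2\le\|y_m\|_2$ and $\|y_m\|_2^2\le2$.

\begin{proof}
Take $\mathcal X$ from Lemma \ref{Lem:Entropy}, and let $\tau=1/(200R^4)$. Choose $c$ in the Hilbert space to maximize $\sum_{h\in\mathcal X}\exp(-\|f^h-c\|_2^2/2\tau)$. Projection onto the convex hull of the $f^h$ does not increase their distances to $c$, so we may take $c$ in this hull. Then $c\in\K$, and $\|y^h\|_2\le6\rho$, where a superscript shows the dependence on $h$.

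Let $\lambda(h)$ be the probability measure on $\mathcal X$ proportional to the summands. Comparing $c$ with $c+\tau x$ gives
\begin{equation}\label{Eq:Subg}
\sum_h\lambda(h)e^{\re\langle y^h,x\rangle}\le e^{\tau\|x\|_2^2/2}\qquad\text{for all }x.
\end{equation}
In particular $\sum\lambda(h)y^h=0$, and so $\|f_m\|_2^2-\|c_m\|_2^2=\sum\lambda(h)\|y_m^h\|_2^2$. Since $k=o(D)$, we have $\lambda(h)\le e^{18\rho^2/\tau-D/4}\le1/2$. The separation of $\mathcal X$ now gives
$$\E(c)-\E(f)=\tfrac12\sum_{h,h'}\lambda(h)\lambda(h')\|f^h-f^{h'}\|_2^2\ge\rho^2/16,$$
and (ii) follows. The quantity $2\langle y^h,c\rangle=\E(c)-\E(f)-\|y^h\|_2^2$ has mean zero and is at least $-k$. Hence the set $\mathcal X'$ of $h$ satisfying (i) has $\lambda(\mathcal X')\ge1/(k+1)$.

Fix $j<k$, and choose unimodular $\epsilon_h$ with $\epsilon_hp_j^h=|p_j^h|$. Put $\gamma_m^h=1+\nu_m^h\ge0$, and consider the $\mathbb C^2$-valued functions
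$$\tilde c_m=\big(c_m,\sqrt{1-|c_m|^2}\big),\qquad\tilde v_m^h=(y_m^h,0)-\nu_m^h\tilde c_m.$$
Define vectors $G_l\in\bigotimes_m\mathbb C^2$ by
$$\sum_lG_lz^l=\sum_{h\in\mathcal X'}\lambda(h)\epsilon_h\bigotimes_m\big(\gamma_m^h\tilde c_m+z\tilde v_m^h\big)(\theta_m).$$
The first coordinate of $G_j$ shows that $\sum_{\mathcal X'}\lambda(h)|p_j^h|\le\ex_T|G_j|$. Since $|\tilde c_m|=1$ pointwise, $|G_j|^2$ is a linear combination of products of at most $2j$ tame functions. Its coefficients have absolute sum $\exp(O(k^2))$, because a product of all but at most $2j$ of the $\gamma_m^h$ is at most $e^{1+2j}$. So $\ex_T|G_j|^2=\ex|G_j|^2+O(e^{-k^3})$.

In $L^2(\mathbb T^2,\mathbb C^2)$ we have $\tilde v_m^h\perp\tilde c_m$, and $\langle\tilde v_m^h,\tilde v_m^{h'}\rangle$ equals the real number $\beta_m=\langle y_m^h,v_m^{h'}\rangle$. Therefore
\begin{equation}\label{Eq:Gram}
R^{2j}\ex|G_j|^2\le\sum_lR^{2l}\ex|G_l|^2\le\sum_{h,h'\in\mathcal X'}\lambda(h)\lambda(h')\prod_m\big|\gamma_m^h\gamma_m^{h'}+R^2\beta_m\big|.
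\end{equation}
For $s\ge0$ and real $s'$ we have $|s+s'|\le\exp(s+s'-1+8s'^2)$. This is clear if $s+s'\ge0$, and otherwise follows from $|s'|\le\exp(-1-|s'|+8s'^2)$. Let $\chi_m$ be independent standard Gaussians. By (i), the product in \eqref{Eq:Gram} is at most
$$e^2\exp\Big(\sum_m\big(\nu_m^h\nu_m^{h'}+R^2\beta_m+8R^4\beta_m^2\big)\Big)=e^2\,\ex_\chi e^{\langle y^h,x\rangle},$$
where $x_m=\nu_m^{h'}c_m+R^2(1+4\chi_m)v_m^{h'}$. Here $x$ does not depend on $h$, and $\|x_m\|_2^2\le R^4(8+32\chi_m^2)\|y_m^{h'}\|_2^2$. We sum over $h$ using \eqref{Eq:Subg}, and then use $\ex e^{s\chi_m^2}\le e^{2s}$ for $0\le s\le1/4$. This bounds \eqref{Eq:Gram} by $\exp(2+36\rho^2)\le e^k$.

Thus $\sum_{\mathcal X'}\lambda(h)R^j|p_j^h|\le e^k$ for every $j<k$. Summing over $j$, we find $h\in\mathcal X'$ with $\sum_{j<k}R^j|p_j^h|\le k(k+1)e^k\le e^{2k}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pro:AP}]
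Fix $A\geq1$, and take $B$ and $\ep_1$ from Lemmas \ref{Lem:Large} and \ref{Lem:Taylor}. Put $\rho=\delta_1\sqrt k$, where $\delta_1$ is small in terms of $B$ and $\ep_1$. The constant $R$ will be chosen last. Let
$$M(x)=\sup\{|\Psi(f)|:f\in\K,\ \E(f)\ge x\},$$
with $\sup\emptyset=0$. Then $M(Bk)\le e^{-Ak}$.

Suppose that $f\in\K$ and $\E(f)\le Bk$. Apply Lemma \ref{Lem:Centre} and put $\psi(z)=\Psi(w(z))$, so that $\psi(1)=\Psi(f^h)$. For $0<z\le1$ we can write
$$w_m(z)=\kappa_m\hat w_m,\qquad\kappa_m=1+(1-z)\nu_m\ge z,\qquad\hat w_m=c_m+\frac z{\kappa_m}y_m.$$
Then $\hat w\in\K$, $\prod\kappa_m\le e$ and $\sum(\kappa_m^2-1)\le2+36\rho^2\le k$. As $\langle v_m,c_m\rangle=\nu_m(1-\|c_m\|_2^2)$, we also have
$$|\langle v,w(z)\rangle|\le2\|y\|_2\,\E(c)^{1/2}+\|y\|_2^2\le\ep_1k.$$
Lemma \ref{Lem:Taylor} therefore gives $|\psi^{(k)}(z)|/k!\le e^{-Ak}$ on $[0,1]$. By Taylor's theorem and (iii), $\psi$ is within $O(e^{-Ak})$ on $[0,1]$ of a polynomial of degree at most $n_0=\lfloor(A+3)k/\log R\rfloor$.

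We next bound $\psi(z)$ for small $z$. Put $s_m=\|f_m\|_2^2-\|c_m\|_2^2\ge0$. By convexity, $\|\hat w_m\|_2^2-\|c_m\|_2^2\le zs_m/\kappa_m$. This is at most $2zs_m$ if $\nu_m\ge-1/2$. There are at most $144\rho^2$ other indices, and for them \eqref{Eq:Pos} gives $s_m\le1-\|c_m\|_2^2\le1+\nu_m\le\kappa_m$. Hence, for $0<z\le10^{-4}$,
$$\E(\hat w)\ge\E(c)-216z\rho^2\ge\E(f)+\rho^2/32,$$
and so $|\psi(z)|\le eM(\E(f)+\rho^2/32)$.

By Chebyshev's extremal inequality, a polynomial of degree at most $n_0$ which is bounded by $1$ on $[0,10^{-4}]$ is bounded by $40000^{n_0}$ at $z=1$. Using \eqref{Eq:Inv}, we conclude that
$$M(x)\ll40000^{n_0}\big(M(x+\delta_1^2k/32)+e^{-Ak}\big)\qquad(x\ge0).$$
We iterate this $\lceil32B/\delta_1^2\rceil$ times, a number which does not depend on $R$. If $R$ is large enough, we get $M(0)\ll e^{-(A-1)k}$. This completes the proof, since $A$ is arbitrary.
\end{proof}

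\section{Removing near relations on a Bohr set}\label{Sec:Rel}

In this section $Q\ge L^{10}$ and $\B=\B(\Theta,\delta)$, with $|\Theta|\le L$.

\begin{lem}\label{Lem:Bohr}
There are a probability measure $\mu$ on $\B$ and a set $\Gamma\subset\mathbb R$, containing every $\xi$ with $|\xi|_{\B}\le1/100$, such that
$$|\widehat\mu(\xi)|\le2^{-L}\quad(\xi\notin\Gamma),\qquad|\xi|_{\B(\Theta,\delta/Q^2)}\le1/Q\quad(\xi\in\Gamma).$$
\end{lem}

\begin{proof}
Doubling the radius multiplies the measure of a Bohr set by at most $4^{|\Theta|+1}$. Indeed, the larger set splits into this many pieces whose difference sets lie in the smaller one. Put $L'=\lceil L\rceil$. By the pigeonhole principle, there is a radius in $[\delta/2L',\delta/L']$ at which an increase of $\delta/Q^2$ multiplies the measure by at most $1+1/Q$. Let $\lambda$ be normalized Lebesgue measure on that Bohr set. For $h\in\B(\Theta,\delta/Q^2)$ we then have $|e(h\xi)-1||\widehat\lambda(\xi)|\le2/Q$. Take $\mu=\lambda^{*L'}$ and $\Gamma=\{\xi:|\widehat\lambda(\xi)|\ge1/2\}$.
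\end{proof}

\begin{lem}\label{Lem:Spread}
Let $W$ be a random subset of a finite set, with $|W|\le L$. Suppose that $\pr(S\subset W)\le\prod_{c\in S}q_c$ for all $S$, where $q_c>0$. Let $\mathcal P$ contain each $c$ independently with probability $\min(1,Cq_c\log^2L)$, where $C$ is a large absolute constant. With probability at least $1-L^{-3}$, the set $\mathcal P$ contains a possible value of $W$.
\end{lem}

\begin{proof}
Frankston, Kahn, Narayanan and Park \cite[Theorems 1.1 and 1.6]{FKNP} proved the following: if all $q_c$ equal $q_0$, then a random set of density $\min(1,C_0q_0\log L)$ contains a possible value of $W$ with probability at least $1/2$, where $C_0$ is absolute. In general, take $M$ large, replace $c$ by $\lceil Mq_c\rceil$ copies, and choose a random copy of each element of $W$. The quoted result applies with $q_0=1/M$, and it selects a copy of $c$ with probability at most $2C_0q_c\log L$. Now take the union of $O(\log L)$ independent samples.
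\end{proof}

Given real numbers $\omega_c$, positive weights $w_c$ and an integer vector $v$, write $|v|=\sum|v_c|$, $w^v=\prod w_c^{|v_c|}$ and $v\cdot\omega=\sum v_c\omega_c$.

\begin{lem}\label{Lem:Round}
Let $\mu,\Gamma$ be as in Lemma \ref{Lem:Bohr}. Suppose we are given at most $L^{4/3}$ numbers $\omega_c\in[0,L]$, with weights satisfying $\Phi:=\sum w_c\le L^{2/3-3\eta/4}$. There are a set $U$ of indices and a Bohr set $\B^+=\B(\Theta^+,\delta/Q^2)\subset\B$, with $|\Theta^+|\le|\Theta|+L^{1-\eta/2}$, such that:
\begin{itemize}
\item[(a)] $|\xi|_{\B^+}\le8/Q$ if $\xi\in\Gamma$, or if $\xi=\omega_c$ with $w_c>L^{-1/3}$;
\item[(b)] for each $c\notin U$, either $|\omega_c|_{\B^+}\le8/Q$, or $|\omega_c\pm\omega_{c'}|_{\B^+}\le8/Q$ for some sign and some $c'\ne c$ with $w_{c'}\ge w_c$;
\item[(c)] $w_c\le L^{-1/3}$ for $c\in U$, and $\sum_{v\in\mathbb Z^U}w^v|\widehat\mu(\xi-v\cdot\omega)|\le3$ for all $\xi\in\mathbb R$.
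\end{itemize}
\end{lem}

\begin{proof}
Put $\Lambda=L^{1/3}$, and start with $U=\{c:w_c\le1/\Lambda\}$. We shall delete indices one at a time. Write $v\succeq E$ if $|v|=|E|+|v-E|$, and let
$$Z(\xi;E)=\sum_{\substack{v\in\mathbb Z^U,\ v\succeq E,\ |v|\le L\\ \xi-v\cdot\omega\in\Gamma}}w^v,\qquad Z^*=\max_\xi Z(\xi;0).$$
Then
\begin{equation}\label{Eq:Link}
Z(\xi;E)\le w^EZ(\xi-E\cdot\omega;0)\le w^EZ^*.
\end{equation}
If $Z^*\le2$ we stop. In that case (c) holds, because the terms with $|v|>L$ or $\xi-v\cdot\omega\notin\Gamma$ contribute $O(2^{-L}e^{5\Phi})=o(1)$.

Otherwise take $\xi$ with $Z(\xi;0)=Z^*$. The non-zero $v$ contribute at least $Z^*/2$, so some $E$ with $|E|=1$ has $Z(\xi;E)\ge w^EZ^*/(4\Phi)$. Now choose $E\ne0$ to maximize $Z(\xi;E)/(w^E\Lambda^{|E|})$. By \eqref{Eq:Link}, $\Lambda^{|E|-1}\le4\Phi<\Lambda^2$, and so $|E|\le2$. Delete from $U$ an index of least weight in the support of $E$, and repeat.

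Consider one deletion. Choose $v$ at random from the sum $Z(\xi;E)$, with probability proportional to $w^v$. If the support of $v-E$ contains $S$, then $v\succeq E'\succeq E$ for one of at most $2^{|S|}$ vectors $E'$ obtained by adding $\pm1$ to $E$ at each point of $S$. By the maximality of $E$, this has probability at most $\prod_{c\in S}2\Lambda w_c$. By \eqref{Eq:Link}, the same bound holds for the support of a random $v'$ from the sum $Z(\xi;0)$.

There are at most $L^{4/3}$ deletions. By Lemma \ref{Lem:Spread} with $q_c=2\Lambda w_c$, and Markov's inequality, there is a single set $\mathcal P$ of size $O(\Lambda\Phi\log^2L)\le L^{1-\eta/2}$ with two properties. It contains every $c$ with $w_c>1/\Lambda$. For each deletion, it contains the supports of $v-E$ and of $v'$, for some terms $v$ of $Z(\xi;E)$ and $v'$ of $Z(\xi;0)$.

Let $\Theta'=\Theta\cup\{\omega_c:c\in\mathcal P\}$ and $\B'=\B(\Theta',\delta/Q^2)$. The identity
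$$E\cdot\omega=(\xi-v'\cdot\omega)-(\xi-v\cdot\omega)+v'\cdot\omega-(v-E)\cdot\omega$$
shows that $|E\cdot\omega|_{\B'}\le4/Q$. Finally take $\Theta^+=\frac12\Theta'$. If $h\in\B^+$ then $h/2\in\B'$. Hence $\B^+\subset\B$ and $|x|_{\B^+}\le|2x|_{\B'}\le2|x|_{\B'}$ for all $x$. This gives (a) and (b), including the case where $E$ has a single entry $\pm2$.
\end{proof}

\section{The characteristic function: Proof of Theorem \ref{Thm:Char}}\label{Sec:Fourier}

\subsection{Cancellation for large $\alpha$}

\begin{pro}\label{Pro:Main}
In the range \eqref{Eq:Range}, $\ex_T\big(e(\xi u)e^{iX_{\I}(u)}\big)$ is negligible, uniformly for $\xi\in\mathbb R$.
\end{pro}

\begin{proof}
Fix $A\ge1$ and put $Q=L^{A+10}$.

\emph{Step 1: a sequence of Bohr sets.} Start with $\B_0=\B(\emptyset,1/2)$. Given $\B_j$, take $\mu_j$ and $\Gamma_j$ from Lemma \ref{Lem:Bohr}. Form a graph on $\I\cup\{0\}$ by joining $n$ and $n'$ when $|\sqrt n\pm\sqrt{n'}|_{\B_j}\le8/Q$ for some sign. Let $\D_j$ be the set of $n\in\I$ connected to $0$, and put $\mathcal R_j=\I\setminus\D_j$. Call the components in $\mathcal R_j$ \emph{classes}. For a class $c$ let $\omega_c=\sqrt{\min c}$ and $w_c=L^{\ep}V(c)^{1/2}$. For suitable signs $s_n$, we have
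\begin{equation}\label{Eq:Class}
|\sqrt n|_{\B_j}\le\frac{8L^{4/3}}Q\ \ (n\in\D_j),\qquad|\sqrt n-s_n\omega_c|_{\B_j}\le\frac{8L^{4/3}}Q\ \ (n\in c).
\end{equation}
Since $\sum w_c\le L^{\ep}\sum_{n\in\I}\varpi_n\ll\alpha L^{1/3+2\ep}$, Lemma \ref{Lem:Round} applies. It gives $\B_{j+1}\subset\B_j$ and a set of classes. Discard those contained in $\D_{j+1}$, and call the remaining set $U_j$. Let $\U_j$ be the union of the classes in $U_j$, and let $\T_j=\mathcal R_j\setminus\U_j$.

We do this for $j<I:=\lfloor L^{\eta/5}\rfloor$. The components only grow with $j$. Each $\B_j$ has at most $L^{1-3\eta/10}$ frequencies and radius $Q^{-2j}/2$. By (a), $\D_1$ contains every $m\in\I$ with $m\le\alpha^{4/3}L^{1/3}$. So Proposition \ref{Pro:AP} applies to $\D_j$ for $1\le j<I$.

\emph{Step 2: choosing a stage.} If $n\in\T_j$, then by (b) either $n\in\D_{j+1}$, or the value of $V$ on the class of $n$ at least doubles. As $L^{-2}\le V(c)\le L$, each $n$ lies in at most $I_0=\lfloor5\log L\rfloor$ of the sets $\T_j$. Thus
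$$W_j:=\sum_{j\le l<I}V(\T_l)\le I_0V(\mathcal R_j).$$
We claim that some $j$ with $I_0<j<I$ satisfies
\begin{equation}\label{Eq:Good}
V(\T_j)\le L^{-\eta/6}\max(V(\mathcal R_j),1).
\end{equation}
Otherwise $W_{j+1}\le(1-L^{-\eta/6}/I_0)W_j$ throughout this range. Then $W_{I-1}<1/L$, so \eqref{Eq:Good} holds at $j=I-1$ after all. Fix such a stage $j_*$, and write $\D,\mathcal R,\T,\U,U,\B,\mu$ for its data. Put $S=\frac12\sum_{n\in\U}|b_n|^2$.

If $mr^2\in\U$ then $m\in\mathcal R$. Indeed $m\in\I$ by \eqref{Eq:Coeff}. If $m$ were in $\D$, then \eqref{Eq:Class} would give $r\sqrt m\in\Gamma_{j_*}$, and (a) would put $mr^2$ in $\D_{j_*+1}$. Hence, by \eqref{Eq:Coeff},
$$V(\U)\le2\sum_{m\in\mathcal R}\varpi_m^2\ll L^{2\ep}S+V(\T).$$
Combining this with \eqref{Eq:Good}, we obtain
\begin{equation}\label{Eq:Sizes}
V(\U)\ll L^{2\ep}(S+1),\qquad V(\T)\ll L^{2\ep-\eta/6}(S+1).
\end{equation}

\emph{Step 3: averaging over a Bohr set.} Let $j<I$, and let $z$ and $Z_c$ $(c\in U_j)$ be complex numbers with $|zZ_c|\le w_c$. The function $x\mapsto\exp(z\re(Z_ce(x)))$ has mean $\exp(z^2|Z_c|^2/4+O(|zZ_c|^4))$. Its $l$-th Fourier coefficient is at most $w_c^{|l|}$ times this mean, in modulus. So (c) gives, for every $\xi$,
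\begin{multline}\label{Eq:Key}
\Big|\int e(\xi h)\exp\Big(z\re\sum_{c\in U_j}Z_ce(h\omega_c)\Big)d\mu_j(h)\Big|\\
\le3\exp\Big(\frac{\re z^2}4\sum_c|Z_c|^2+O\Big(\sum_c|zZ_c|^4\Big)\Big).
\end{multline}
For $\C\subset\U_j$ and $c\in U_j$, let $Z_c^{\C}(u)$ be the sum of $b_ne(u\sqrt n)$ over $n\in c\cap\C$, with the terms having $s_n=-1$ conjugated. Then $X_{\C}=\re\sum_cZ_c^{\C}$, and \eqref{Eq:Class} gives
\begin{equation}\label{Eq:Rotate}
\sum_{c\in U_j}\big|Z_c^{\C}(u+h)-Z_c^{\C}(u)e(h\omega_c)\big|\ll L^{-A-5}\qquad(h\in\B_j).
\end{equation}

Every $n\in\T$ lies in $\mathcal R_j$ for all $j\le I_0$, and hence in at least one of $\U_0,\dots,\U_{I_0}$. So we can partition $\T$ into sets $\C_j\subset\U_j$, $0\le j\le I_0$. Let $\G$ be the set of $u$ for which the conclusions of Lemma \ref{Lem:Chaos} hold for the family $(Z_c^{\U})_{c\in U}$ and for each family $(Z_c^{\C_j})_{c\in U_j}$. The complement of $\G$ has negligible probability.

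\emph{Step 4: the terms in $\T$.} Let $j\le I_0$. Let $\G_j$ be the set of real $u$ with $|Z_c^{\C_j}(u)|\le2V(c\cap\C_j)^{1/2}$ for all $c\in U_j$. If $u\in\G$, $h\in\B\subset\B_j$ and $h'\in\B_j$, then $u+h-h'\in\G_j$ by \eqref{Eq:Rotate}. We shift $u$ by $h'-h$ using \eqref{Eq:Shift}, and average over $h'$. For real $|s|\le L^{\ep}/2$ this gives
\begin{align*}
\ex_T\big(\mathbf 1_{\G}(u)e^{sX_{\C_j}(u+h)}\big)&\le\ex_T\Big(\mathbf 1_{\G_j}(u)\int e^{sX_{\C_j}(u+h')}d\mu_j(h')\Big)+o(1)\\
&\le4e^{2s^2V(\T)},
\end{align*}
by \eqref{Eq:Rotate} and \eqref{Eq:Key}. H\"older's inequality now yields, for $h\in\B$,
$$\ex_T\big(\mathbf 1_{\G}(u)\cosh(L^{\ep/2}X_{\T}(u+h))\big)\le4\exp(L^{2\ep}V(\T)).$$
Put $J=\lceil2A/\ep+L^{2\ep}V(\T)\rceil$, and note that $|x|^J/J!\le2L^{-\ep J/2}\cosh(L^{\ep/2}x)$. It follows that on $\G$ we may replace $e^{iX_{\T}(u+h)}$ by the first $J$ terms of its Taylor series, with mean error $O(L^{-A})$. These terms form a trigonometric polynomial in $u+h$ whose coefficients have absolute sum at most $L^J$.

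\emph{Step 5: conclusion.} Put $\tilde X(u,h)=\re\sum_{c\in U}Z_c^{\U}(u)e(h\omega_c)$ and
$$\psi_\xi(z)=e^{-z^2S/2}\,\ex_T\Big(\mathbf 1_{\G}(u)e^{iX_{\D}(u)}\int e(\xi(u+h))e^{z\tilde X(u,h)}d\mu(h)\Big).$$
In the mean to be estimated, shift $u$ by $h$, average over $\mu$, and restrict to $u\in\G$. By \eqref{Eq:Class} and \eqref{Eq:Rotate}, we may replace $X_{\D}(u+h)$ by $X_{\D}(u)$ and $X_{\U}(u+h)$ by $\tilde X(u,h)$. Step 4 then gives
\begin{equation}\label{Eq:Reduce}
\ex_T\big(e(\xi u)e^{iX_{\I}(u)}\big)\ll L^Je^{-S/2}\sup_{\xi'}|\psi_{\xi'}(i)|+L^{-A}.
\end{equation}
For $c\in U$ we have $V(c)\le L^{-2/3}$. So \eqref{Eq:Key}, \eqref{Eq:Sizes} and the definition of $\G$ show that
\begin{equation}\label{Eq:Disc}
|\psi_\xi(z)|\le3\exp\big(O(L^{-1/4}(S+1))\big)\qquad(|z|\le L^{\ep}).
\end{equation}

If $S\ge L^{\eta/12}$, then $J\log L=o(S)$ by \eqref{Eq:Sizes}. The first term in \eqref{Eq:Reduce} is then $O(e^{-S/3})$, which is negligible.

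If $S<L^{\eta/12}$, then $J=O(1)$ by \eqref{Eq:Sizes}, and $\psi_\xi$ is bounded on the disc in \eqref{Eq:Disc}. For any fixed $l$, the value $\psi_\xi(i)$ is therefore given by the first $l$ terms of the Taylor series at $0$, with error $O(L^{-\ep l})$. Each of these terms is a linear combination of means $\ex_T(\mathbf 1_{\G}\,e(\xi'u)e^{iX_{\D}})$, with coefficients of absolute sum $L^{O(l)}$. Such means are negligible, by Proposition \ref{Pro:AP} and the size of the complement of $\G$. Hence $\psi_\xi(i)$ is negligible.

In both cases \eqref{Eq:Reduce} is $O(L^{-A})$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:Char}}
We may assume that $\alpha\ge0$, $A\ge1$ and $\eta<1/10$. Take $N=\lceil L^{16(A+1)}\rceil$. By Lemma \ref{Lem:HB}, replacing $\alpha F(t)$ by $X_{\J}(u)$ costs $O(L^{-A})$. By orthogonality, the same truncation costs $O(L^{-A})$ in the model. Put $y=k\log k$, and let $\ep_0$ be small in terms of $A$.

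Suppose first that $\alpha\le\ep_0y^{3/4}$. Let $f_m(x)=\exp(i\re\sum_{r\le N}b_{mr^2}e(rx))$, viewed as a function of the first coordinate of $\mathbb T^2$. Put $c_m=f_m$ if $m$ has no prime factor exceeding $y$, and $c_m=\int f_m$ otherwise. Then $v=f-c$ satisfies $\langle v,c\rangle=0$ and
$$\|v\|_2^2\ll\alpha^2\sum_{p>y}p^{-3/2}\ll\frac{\alpha^2}{\sqrt y\log y}\ll\ep_0^2k.$$
Let $\psi(z)=\ex_T\prod_m(c_m+zv_m)(\theta_m)$, so that $\psi(1)=\ex_Te^{iX_{\J}}$. If $\ep_0$ is small enough, Lemma \ref{Lem:Taylor} gives $|\psi^{(k)}(z)|/k!\le e^{-21Ak}\ll L^{-A}$ on $[0,1]$.

For $j<k$, the coefficient of $z^j$ in $\psi$ is a sum of at most $N^j$ means of products. Each product involves only square roots from a field of degree at most $2^{\pi(y)+j}\le2^{4k}$. By Lemma \ref{Lem:Indep}, up to a negligible error this coefficient is $\prod_m\int f_m$ if $j=0$, and is $0$ otherwise. Taylor's theorem gives the result in this range.

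Now suppose that \eqref{Eq:Range} holds. By \eqref{Eq:Head} and \eqref{Eq:Var}, each $m\in\M$ contributes to $|\ex e^{i\alpha F_{\X}}|$ a factor bounded away from $1$. Since $k=o(|\M|)$, this quantity is negligible. Let $\C=\{n\in\J:n>L^{4/3}\}$. Then
$$V(\C)\ll\alpha^2L^{2\ep-2/3}\log N\le L^{-\eta}.$$
By Lemma \ref{Lem:Chaos}, $|X_{\C}|\ll L^{-\eta/2}$ outside a set of negligible probability, while $|X_{\C}|\le L^{O(1)}$ everywhere. So we may replace $e^{iX_{\C}}$ by its Taylor polynomial of degree $\lceil2A/\eta\rceil$, with mean error $O(L^{-A})$. This is a trigonometric polynomial whose coefficients have absolute sum $L^{O(1)}$. As $X_{\J}=X_{\I}+X_{\C}$, Proposition \ref{Pro:Main} gives $\ex_Te^{iX_{\J}}\ll L^{-A}$. \qed

\section{The discrepancy: Proof of Theorem \ref{Thm:Disc}}

Let $R=L^{1/3-\eta}$. The density of $F_{\X}$ is bounded, so the Berry--Esseen inequality gives
$$D_F(T)\ll\frac1R+\int_{-R}^R\big|\ex_Te^{i\alpha F(t)}-\ex e^{i\alpha F_{\X}}\big|\frac{d\alpha}{|\alpha|}.$$
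The integrand is $O(1)$, because $\ex_T|F|$ and $\ex|F_{\X}|$ are bounded. Thus $|\alpha|\le1/L$ contributes $O(1/L)$. By Theorem \ref{Thm:Char} with $A=2$, the remaining range contributes $O(L^{-2}\log L)$. \qed

\section{Analogous results for $P(t)$ and $E(t)$: Proof of Theorem \ref{Thm:Other}}\label{Sec:Other}

For the circle problem we take
$$u=\sqrt t,\qquad a_n=-\pi^{-1}e^{i\pi/4}r_2(n)n^{-3/4},$$
and for the second moment of the zeta function we take
$$u=\sqrt{2t/\pi},\qquad a_n=(2/\pi)^{1/4}e^{-i\pi/4}(-1)^nd(n)n^{-3/4}.$$
The models $P_{\X}$ and $E_{\X}$ are the corresponding series $\re\sum_m\sum_ra_{mr^2}e(r\X_m)$, and they have bounded densities \cite{HB}. Clearly \eqref{Eq:Shift} still holds. So does \eqref{Eq:Coeff}, since $r_2(n)\le4d(n)$, and $r_2(mr^2)\ne0$ exactly when $m$ has no prime factor $3\bmod4$.

Heath-Brown \cite[Sections 5 and 6]{HB} proved that both normalized error terms are approximated by the part $m\le N$ of their series, with mean square error $O(N^{-1/8})$, when $N$ is at most a small power of $T$. See \cite[(6.1) and (6.2)]{La}. The terms with $r>N$ in those approximations contribute $O(N^{-1/5})$ uniformly, and the first absolute moments are bounded. Hence Lemma \ref{Lem:HB} holds in both cases. No other property of $F$ was used in the proofs above. \qed

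\end{document}
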